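# Softening of the Higgs mode precursor in a Fermi gas with the full contact interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In small two-dimensional trapped Fermi gases with closed shells, the lowest monopole frequency has a minimum as a function of the attraction. We prove that this minimum tends to zero with the particle number $N$ in the coreless shell model, for any fixed number of active shells and with every matrix element of the contact interaction retained. The minimum is at most of order $N^{-1/6}(\ln N)^2$. The mode goes soft at the BCS critical coupling, consists of time-reversed pairs, and dominates the response to a slow modulation of the interaction. Its sum-rule frequency is bounded from both sides, which fixes the exponent $1/6$ up to logarithms.

---

A finite system has no phase transitions, but its spectrum can show one developing. Attractive fermions in a two-dimensional (2D) harmonic trap are a clean example. With closed shells, pairing has to overcome the shell gap, and mean-field theory predicts a transition to a superfluid at which the Higgs mode has zero frequency [1]. Bjerlin, Reimann and Bruun found a precursor of this mode by exact diagonalisation: the lowest monopole frequency passes through a minimum, which is deeper for 12 particles than for 6 [2]. To follow the trend up to 30 particles, they introduced a coreless model that keeps the contact interaction in three shells at the Fermi level. The precursor has since been observed [3], and the pair correlations have been imaged [4].

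Whether the minimum tends to zero is harder to decide. Spectra with the complete interaction are available only for small systems [2,5]. Larger systems have been treated with the reduced pairing model, which drops all matrix elements that break time-reversed pairs. In that model, Resare and Hofmann fitted a decay $N^{-0.20(1)}$ for $N\le272$ [6]. For two levels of degeneracy $\Omega$, Dusuel and Vidal obtained a gap of order $\Omega^{-1/3}$ from a scaling argument [7], as expected for a quartic potential [8]. The dropped terms are not small, however. Within a shell, the second eigenvalue of the contact interaction is half the pairing eigenvalue, however large the shell.

Here, we prove that the mode goes soft with all these terms included. The result covers the coreless model of Ref. [2] and its extension to any fixed number of shells.

We set $\hbar=m=\omega=1$. Shell $j$ has energy $j+1$ and holds $\Omega_j=j+1$ fermions of each spin. The highest filled shell $j_F$ has degeneracy $\Omega$, so that $N=\Omega(\Omega+1)$. We keep a window of $w$ consecutive shells containing $j_F$ and $j_F+1$, at a fixed position relative to $j_F$, and ignore the core below it. The Hamiltonian is

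$$
H=\sum_j (j+1)\hat N_j-2\pi\lambda\int d^2r\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow ,\tag{1}
$$

where $\psi_\sigma(\mathbf r)$ contains all orbitals of the window and the coupling constant is $g=-2\pi\lambda<0$.

Let $\varepsilon_j=|j-\mu|$ and $\sigma_j=\operatorname{sgn}(j-\mu)$, where $\mu\in(j_F,j_F+1)$ minimises $\sum_j1/\varepsilon_j$. This condition and the BCS critical coupling read

$$
\sum_j\frac{\sigma_j}{\varepsilon_j^2}=0,\qquad \frac1{\lambda_c}=\sum_j\frac1{2\varepsilon_j}.\tag{2}
$$

For one filled and two empty shells, as in Ref. [2], $\lambda_c\simeq0.429$. We measure the distance from this point by $t=1-\lambda_c/\lambda$.

To count pairs, we use the quasi-spin $\mathbf S_j$ of each shell [9]. Here $S_j^+$ creates a time-reversed pair spread uniformly over the shell, and $S_j^z=(\hat N_j-\Omega_j)/2$. If $S_j$ is the quasi-spin quantum number, then $k_j=S_j+\sigma_jS_j^z$ counts collective particle or hole pairs. The seniority $\nu_j=\Omega_j-2S_j$ counts all other particles or holes. We write $k=\sum_jk_j$ and $\nu=\sum_j\nu_j$.

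Let $\omega_1$ be the lowest monopole excitation energy. A modulation of the interaction drives transitions from the ground state $|0\rangle$ with strengths $\Gamma^E=|\langle E|\sum_{i,l}\delta(\mathbf r_{i\uparrow}-\mathbf r_{l\downarrow})|0\rangle|^2$. Their moments define the sum-rule frequency

$$
\bar\omega=\sqrt{M_1/M_{-1}}\ \ge\ \omega_1,\qquad M_p=\sum_{E\ne0}\omega_E^{\,p}\,\Gamma^E .\tag{3}
$$

The relevant scales are

$$
\Lambda=\ln^6\Omega,\qquad k_*=\Omega^{1/3}\Lambda^{2/3},\qquad \omega_*=k_*^2/\Omega,\qquad t_1=A\,k_*/\Omega ,
$$

where $A$ is a sufficiently large constant. Throughout, $c$ and $C$ denote positive constants that are independent of $\Omega$ and may change from line to line. For all sufficiently large $\Omega$, we prove four statements in the Supplemental Material.

**(i) Transition.** The ground state has $\langle k+\nu\rangle\le C\Lambda/|t|$ for $t<0$, and $\langle k\rangle\ge c\,t\,\Omega$ for $t_1\le t\le c$.

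**(ii) Critical region.** For $0\le t\le t_1$, we have $\omega_1\le C\omega_*$. Every monopole singlet with excitation energy $O(\omega_*)$, including the ground state, satisfies

$$
c\,\Omega^{1/3}\ln^{-8}\Omega\le\langle k\rangle\le C\,\Omega^{1/3}\ln^4\Omega,\qquad \langle\nu\rangle\le C\ln^6\Omega .\tag{4}
$$

**(iii) Soft mode.** There is a coupling $t_0\in(0,t_1)$ at which $c\,\Omega\le M_{-1}\le C\Omega$ and

$$
c\,\Omega^{-1/3}\ln^{-4}\Omega\ \le\ \bar\omega\ \le\ C\,\Omega^{-1/3}\ln^2\Omega .\tag{5}
$$

**(iv) Non-monotonic behaviour.** The frequency $\omega_1$ equals 2 at $\lambda=0$, is positive for all $\lambda$, and diverges as $\lambda\to\infty$ at fixed $\Omega$.

By (iii) and (iv), $\omega_1$ has a minimum at finite attraction, and

$$
\boxed{\ \min_\lambda\omega_1\le C\,N^{-1/6}(\ln N)^2\ }\tag{6}
$$

Equation (4) shows that the fraction of excited fermions belonging to collective pairs tends to one. Equation (5) shows that the soft states are the ones excited by the modulation. Indeed, by Eq. (3), all states above $s\bar\omega$ together carry at most a fraction $s^{-2}$ of the static response $M_{-1}$.

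We now outline why the pair-breaking terms leave the mode soft. Their contribution to the ground state energy is known only to within $O(\Lambda)$, which is much larger than the gap, so we isolate it without calculating it.

First, we show that they cannot overcome the shell gap by themselves. This requires turning the Thouless stability criterion [10], which concerns small oscillations, into an inequality valid for all states. The inequality limits the seniority to $O(\Lambda)$.

Second, we write the low-energy space as a product of pair bosons and unpaired fermions, as in the nuclear theory of Suzuki and Matsuyanagi [11]. The pair-breaking terms act on the second factor alone, up to an error $\Lambda\sqrt{k/\Omega}$. Their large energy is therefore common to all low-lying pair states. Pauli blocking costs $k^2/\Omega$, and balancing this against the error gives the scales $k_*$ and $\omega_*$.

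In conclusion, the deepening found numerically in Ref. [2] continues to zero frequency in the coreless model, and its sum-rule exponent is that of the reduced pairing model with a fixed number of levels.

We end with the limits of the result. The lower bound in Eq. (5) concerns $\bar\omega$, so a weakly coupled state could lie lower. The logarithms are not optimised and the constants are not evaluated. The window is fixed, whereas the cut-off in Ref. [6] grows with $N$, so the two exponents need not agree. For the untruncated gas we prove only the initial descent: for every closed shell, $\omega_1\le2-\lambda(\Omega-1)/(\Omega+1)+O(\lambda^2)$. Whether Eq. (6) holds there remains open.

## Supplemental Material

### Contact interaction in the shell basis

We use real orbitals $u_i$. Let $P_j$ project on shell $j$ and let $P=\sum_jP_j$. A two-body wave function in the window is a matrix $F$ with kernel $F(\mathbf r_1,\mathbf r_2)$. We write $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ and $(\cdot,\cdot)$ for the Hilbert–Schmidt norm and product.

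Define $v_{ii'll'}=2\pi\int u_iu_{i'}u_lu_{l'}$, so that $(F,vF)=2\pi\int|F(\mathbf r,\mathbf r)|^2$. We show that

$$
\|vP_j-P\|_2\le w,\qquad (P_j,vP_{j'})=\min(\Omega_j,\Omega_{j'}),\tag{S1}
$$

$$
\|v\|_2^2\le C\ln^2\Omega,\qquad \|vF\|\le C\Omega^{-1/10}\|F\|_2 .\tag{S2}
$$

We also show that, if $\operatorname{tr}P_jF=0$ for all $j$, then

$$
\lambda_c(F,vF)\le\tau_0\sum_{jj'}(\varepsilon_j+\varepsilon_{j'})\|P_jFP_{j'}\|_2^2,\qquad \tau_0=1-\frac{\lambda_c}{4\varepsilon_{j_0}}<1,\tag{S3}
$$

where $j_0$ is the lowest shell of the window.

Use the coordinates $(\mathbf r_1\pm\mathbf r_2)/\sqrt2$ and the $s$-wave states $|b\rangle=\pi^{-1/2}L_b(r^2)e^{-r^2/2}$. These have equal values at the origin, so $2\pi\delta(\mathbf r_1-\mathbf r_2)=\sum_{bb'}|b\rangle\langle b'|_{\rm rel}$. Mehler's formula and the Laguerre generating function give

$$
P_j=\sum_{a+b=j}(-1)^a|a\rangle_{\rm cm}|b\rangle_{\rm rel}.
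$$

The part of $2\pi\delta\,P_j$ with $2j'$ quanta is thus $P_{j'}$ with the terms $a>j$ deleted. This proves (S1).

Among states with a fixed number $e$ of quanta, $2\pi\delta$ is the projector $\Pi$ on zero relative angular momentum (compare Ref. [12]). The part $F_e(\mathbf r,\mathbf r)$ has parity $(-1)^e$, so

$$
(F,vF)\le\Big(\sum_{e\ \rm even}\|\Pi F_e\|_2\Big)^2+\Big(\sum_{e\ \rm odd}\|\Pi F_e\|_2\Big)^2 .\tag{S4}
$$

In particular, $\|v\|\le C$.

Next we diagonalise $\Pi$ within one shell. Let $a_{1\pm},a_{2\pm}$ be the circular oscillator modes of the two particles. After a sign change of $a_{2-}$, the relative angular momentum is $L_z/2-J_x$, where $J_+=\sum_\pm a_{1\pm}^\dagger a_{2\pm}$. The algebra $\mathbf J$ commutes with the SU(2) that rotates both polarisations together, and the two have the same Casimir operator.

Two particles in shell $j$ have $J_z=0$ and form multiplets $\ell=0,\dots,j$ with projection $m=L_z/2$. Writing $\Pi$ as an average over relative rotations gives the eigenvalues

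$$
\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{im\theta}d^{\,\ell}_{00}(\theta)=D_pD_q,\qquad D_p=4^{-p}\binom{2p}{p}\le\frac{C}{\sqrt{p+1}},\tag{S5}
$$

for integers $p,q\ge0$ with $p+q=\ell$ and $p-q=m$. All other eigenvalues vanish. The eigenvalue 1 belongs to $P_j$, and the rest are at most $1/2$.

By convexity and (S5),

$$
\|v\|_2^2=4\pi^2\!\iint P(\mathbf r,\mathbf r')^4\le w^3\sum_j\sum_{p+q\le j}D_p^2D_q^2\le C\ln^2\Omega .
$$

For a normalised orbital $u$ in shell $j$, the weight of $u\otimes u$ in multiplet $\ell$ is at most $(2\ell+1)/\Omega_j$. This follows by taking the partial trace of the projector on that multiplet. Splitting the sum at $\ell_0=\Omega^{2/5}$ gives

$$
\int|u|^4\le C\big(\ell_0^2/\Omega+\ell_0^{-1/2}\big)\le C\Omega^{-1/5}.
$$

The triangle inequality extends this to the window. Hölder's inequality applied to $2\pi\int\bar u\,F(\mathbf r,\mathbf r)\,u'$ then completes (S2).

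Finally, by convexity, the weight in (S3) is at least $2\varepsilon_j$ for $e=2j$ and at least $\varepsilon_j+\varepsilon_{j+1}$ for $e=2j+1$. Apply Cauchy–Schwarz with these weights to each square in (S4). In the even sum, the term $e=2j_0$ gains a factor $1/2$ by (S5). In the odd sum, $1/(x+y)\le1/(4x)+1/(4y)$ gives $\sum_j(\varepsilon_j+\varepsilon_{j+1})^{-1}\le\tau_0/\lambda_c$. This proves (S3).

### A bound on quartic fermion operators

The bound in this section uses the cancellation in anticommutators of cubic operators, as in the work of Christiansen [13] and Hastings [14]. What we need in addition is the sharp constant.

Each orbital has four Majorana operators $\gamma_a$, with $\gamma_a^2=1$. Write $\gamma_a=d_a+d_a^\dagger$, where $d_a$ annihilates the non-interacting closed-shell state. Colons denote normal ordering with respect to that state. The excitation number and the free excitation energy are

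$$
n=\nu+2k=\tfrac12\sum_ad_a^\dagger d_a,\qquad K=\sum_j\varepsilon_j(\nu_j+2k_j)=\tfrac12\sum_a\varepsilon_ad_a^\dagger d_a .
$$

For a real antisymmetric matrix $\phi$ and a real, totally antisymmetric tensor $T$, put

$$
Z(\phi)=i\sum\phi_{ab}:\!\gamma_a\gamma_b\!:\,,\qquad Q[T]=\tfrac1{24}\sum T_{abcd}:\!\gamma_a\gamma_b\gamma_c\gamma_d\!:\,.
$$

We regard $T$ as an operator on antisymmetric matrices. Let $W$ multiply $\phi_{ab}$ by $(\varepsilon_a+\varepsilon_b)/2$, and let $\tau(T)=\|W^{-1/2}TW^{-1/2}\|$.

Suppose that $T$ obeys the two bounds (S2) and that $\tau(T)\le C$. We prove that, for each fixed $\zeta>0$,

$$
\pm Q[T]\le[\tau(T)+\zeta]\,K+C_\zeta\Lambda .\tag{S6}
$$

We use two elementary facts. First, the norm of a bilinear in the $\gamma_a$ is at most twice the trace norm of its matrix. Commutators of bilinears with bounded Hilbert–Schmidt norms are therefore bounded, and $\|Z(\phi)^2-:\!Z(\phi)^2\!:\|\le C\|\phi\|_2^2$. Second, the identity $:\!\gamma_a\gamma_b\!:\,=d_a^\dagger\gamma_b-\gamma_bd_a$ gives $|\langle Z(\phi)\rangle|\le\sqrt{8\langle n\rangle}\,\|\phi\|_2$.

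*Sums of squares.* Take orthonormal $e_\alpha$ and numbers $0\le\beta_\alpha\le1$. Set $\phi_\alpha=W^{1/2}e_\alpha$, $Z_\alpha=Z(\phi_\alpha)$ and $B=1+\sum\beta_\alpha$. We claim that

$$
G\equiv\sum_\alpha\beta_\alpha Z_\alpha^2\le8(1+\zeta)K+C_\zeta B^3 .\tag{S7}
$$

Define

$$
y_{\alpha a}=\sum_b\frac{2\varepsilon_a}{\varepsilon_a+\varepsilon_b}\phi_{\alpha,ab}\gamma_b,\qquad A_\alpha=i\sum_ad_a^\dagger y_{\alpha a},\qquad Y_a=\sum_\alpha\beta_\alpha y_{\alpha a}Z_\alpha .
$$

Then $Z_\alpha=A_\alpha+A_\alpha^\dagger$, and $Z_\alpha^2=A_\alpha Z_\alpha+Z_\alpha A_\alpha^\dagger+[A_\alpha^\dagger,Z_\alpha]$. Cauchy–Schwarz gives

$$
\langle G\rangle\le\sqrt{8\langle K\rangle}\,\Big(\sum_a\varepsilon_a^{-1}\langle Y_a^\dagger Y_a\rangle\Big)^{1/2}+CB .
$$

The weights were chosen so that $\sum_a\varepsilon_a^{-1}y_{\alpha a}y_{\alpha'a}=\delta_{\alpha\alpha'}+O_{\alpha\alpha'}$. Here $O_{\alpha\alpha'}=-O_{\alpha'\alpha}$ is a bilinear of bounded trace norm.

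The $\delta$ term contributes at most $\langle G\rangle$ to the sum over $a$. By antisymmetry, $Z_\alpha OZ_{\alpha'}$ may be replaced by

$$
\tfrac12\big(O[Z_\alpha,Z_{\alpha'}]+[Z_\alpha,O]Z_{\alpha'}-[Z_{\alpha'},O]Z_\alpha\big).
$$

These terms contribute at most $CB^2+CB^{3/2}\langle G\rangle^{1/2}$. Hence

$$
\langle G\rangle\le\sqrt{8\langle K\rangle}\,\big(\langle G\rangle^{1/2}+CB^{3/2}\big)+CB,
$$

which implies (S7). The same proof holds with all $\varepsilon_a=1$, that is, with $n$ in place of $K$.

*Tensors of small norm.* Let $\|T'\|\le\zeta$ and $\|T'\|_2^2\le C\ln^2\Omega$. We have

$$
Q[T']=\sum_a(d_a^\dagger X_a+X_a^\dagger d_a),\qquad X_a=-X_a^\dagger=\tfrac1{24}\sum T'_{abcd}:\!\gamma_b\gamma_c\gamma_d\!:\,.
$$

Expand $\sum_aX_a^2$ by Wick's theorem:

- The term without contractions vanishes, because $X_a$ is odd.
- Terms with two or three contractions have norm at most $C\|T'\|_2^2$.
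- In the term with one contraction, the antisymmetric part of $\langle\gamma_b\gamma_{b'}\rangle$ cancels. What remains is a multiple of $\sum_\alpha\tau_\alpha'^2:\!Z(e'_\alpha)^2\!:$, where $\tau'_\alpha,e'_\alpha$ are the eigenvalues and eigenvectors of $T'$.

Equation (S7) with unit weights and $\beta_\alpha=\tau_\alpha'^2/\zeta^2$ now gives $\sum_a\langle X_a^\dagger X_a\rangle\le C\zeta^2\langle n\rangle+C_\zeta\Lambda$. By Cauchy–Schwarz,

$$
\pm Q[T']\le C\zeta n+C_\zeta\Lambda .\tag{S8}
$$

*General tensors.* Let $\tau_\alpha,e_\alpha$ diagonalise $W^{-1/2}TW^{-1/2}$, and define

$$
T_1=\sum_{|\tau_\alpha|>\zeta}\tau_\alpha\,\phi_\alpha\wedge\phi_\alpha,\qquad(\phi\wedge\phi)_{abcd}=\phi_{ab}\phi_{cd}-\phi_{ac}\phi_{bd}+\phi_{ad}\phi_{bc}.
$$

In this sum, $\sum|\tau_\alpha|\le C\zeta^{-1}\ln^2\Omega$. Since $\phi_\alpha=\tau_\alpha^{-1}TW^{-1/2}e_\alpha$, we also have $\|\phi_\alpha\|\le C\zeta^{-1}\Omega^{-1/10}$.

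The last two terms of $\phi\wedge\phi$ have operator norm at most $2\|\phi\|^2$, so their total is $o(1)$. Thus $\|T-T_1\|\le C\zeta$ and $\|T-T_1\|_2\le C\|T\|_2$, and (S8) applies to $T-T_1$. Equation (S7) applies to $Q[T_1]=-\frac18\sum\tau_\alpha:\!Z_\alpha^2\!:$. Adding the two bounds and redefining $\zeta$ proves (S6).

### Pairing and residual interaction

In terms of the four Majorana fields, the interaction in Eq. (1) is

$$
\frac{\pi\lambda}2\int\gamma_1(\mathbf r)\gamma_2(\mathbf r)\gamma_3(\mathbf r)\gamma_4(\mathbf r)
$$

plus a constant and a one-body term with matrix $-\frac\lambda2vP$. This form displays the SO(4) structure of spin and quasi-spin [15].

The tensor of the quartic term is $\lambda v/4$ times the Levi-Civita symbol. It acts as $\frac\lambda2v\otimes\star$ on symmetric orbital matrices times antisymmetric $4\times4$ matrices, and as zero otherwise. Here $\star$ is the Hodge dual, with eigenvalues $\pm1$. Thus (S3) controls the pair, density and spin channels at once.

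Replacing $v$ by

$$
v^0_{ii'll'}=(\delta_{ii'}\delta_{ll'}+\delta_{il}\delta_{i'l'}+\delta_{il'}\delta_{i'l})/\Omega
$$

turns the quartic term into $-\lambda(\boldsymbol\eta^2-\mathbf s^2)/\Omega$, where $\boldsymbol\eta=\sum_j\mathbf S_j$ and $\mathbf s$ is the total spin. On singlets with the closed-shell particle number, we therefore have, up to a constant,

$$
H=\frac\lambda{\lambda_c}(H_c-tK),\qquad H_c=K-\frac{\lambda_c}\Omega\eta^+\eta^-+U .\tag{S9}
$$

The residual interaction $U$ is the sum of two terms. One is the Majorana quartic built from $v-v^0$ at $\lambda_c$, with tensor $T_U$. The other is the one-body operator with matrix $-\frac{\lambda_c}2(vP-wP)$.

By (S1), $\|(v-v^0)P_j\|_2\le C$ and $|(P_j,(v-v^0)P_{j'})|\le C$. So $T_U$ is $O(\Omega^{-1/2})$ on the collective space $\mathcal C$ spanned by the $P_j$ times antisymmetric $4\times4$ matrices. Together with (S3), this gives $\tau(T_U)\le\tau_0+o(1)$.

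Let $R\in\mathrm{SU}(2)^w$ rotate the quasi-spins independently. It acts only on the four Majorana labels in each shell, so it commutes with $W$ and preserves $\mathcal C$. The contraction matrix of the closed-shell state lies in $\mathcal C$. Normal ordering $RUR^\dagger$ therefore produces, besides the quartic term, only a bounded constant and a term $Z(\phi)$ with $\|\phi\|_2\le C$. Equation (S6) gives, uniformly in $R$,

$$
\pm RUR^\dagger\le\tau_1K+C\Lambda,\qquad\tau_1<1 .\tag{S10}
$$

We also need to exclude states with $n$ of order $\Omega$. Up to a bounded operator, $-\lambda_c\eta^+\eta^-/\Omega-cn^2/\Omega$ equals $Q[T_2]$. Here $T_2$ is a sum of three terms $\phi\wedge\phi$, one each for $\eta^x$, $\eta^y$ and $n$. The three matrices $\phi$ lie in $\mathcal C$ and have orthogonal $4\times4$ factors.

The weighted norms of the first two terms are $\lambda_c\sum_j\Omega_j/(2\varepsilon_j\Omega)\to1$. That of the third is below 1 for small $c$. Hence $\tau(T_U+T_2)\le1+o(1)$, and (S6) yields

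$$
H_c\ge cn^2/\Omega-\zeta K-C_\zeta\Lambda .\tag{S11}
$$

Fix a small $\kappa>0$. Since $\zeta$ is arbitrary, $H_c\ge c\,\Omega$ on states with $n\ge\kappa\Omega/2$.

Choose smooth functions of $n/\Omega$ with $f_<^2+f_>^2=1$, where $f_<=1$ for $n\le\kappa\Omega/2$ and $f_<=0$ for $n\ge\kappa\Omega$. The operator $H_c$ has norm $O(\Omega)$ and changes $n$ by at most 4. The standard localisation formula [16] therefore gives

$$
H_c=f_<H_cf_<+f_>H_cf_>+O(1/\Omega).\tag{S12}
$$

The same formula holds for $RUR^\dagger$.

### Separating the pairs from the unpaired fermions

For $k,\nu\le\kappa\Omega$, the Fock space is spanned by products $|\mathbf k\rangle\otimes\Phi$. Here $\Phi$ is a state with $k=0$, and the normalised ladder operators of the $\mathbf S_j$ add $\mathbf k=(k_j)$ pairs to it. Let $U_0$ be $U$ projected on $k=0$, and let $\theta=\sqrt{(k+1)/\Omega}$. We show that on this space

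$$
\pm(U-1\otimes U_0)\le C\,\theta\,(\nu+\Lambda).\tag{S13}
$$

The operator $U$ is a sum of a bounded number of components of irreducible $\mathrm{SU}(2)^w$ tensors, of rank at most 2 in each shell. Every component of these tensors is an average of $RUR^\dagger$ against a bounded function of $R$. By (S10), its matrix elements between normalised $k=0$ states of given seniorities are $O(\nu+\Lambda)$.

By the Wigner–Eckart theorem, each matrix element is a reduced element times one Clebsch–Gordan coefficient per shell. It vanishes unless all $k_j$ and $\nu_j$ change by at most 4.

When $\mathbf S_j$ is coupled to a spin $\mathbf I$ of size at most 2, at fixed total projection, the matrix $\mathbf S_j\cdot\mathbf I/S_j$ differs by $O(\theta)$ from the non-degenerate matrix $-\sigma_jI^z$. The product of coefficients is therefore $\pm\delta_{\mathbf k\mathbf k'}+O(\theta)$. In the standard phase convention, the sign is independent of $\mathbf k$.

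Taking $\mathbf k=\mathbf k'=0$ shows that the reduced elements are $O(\nu+\Lambda)$. Subtracting that case from the general one proves (S13).

The proof also applies to $RUR^\dagger$. Combining it with localisation gives, on the whole Fock space,

$$
\pm RUR^\dagger\le C(\nu+\Lambda+k^2/\Omega).\tag{S14}
$$

From here on, all states are singlets with $L_z=0$. Define the internal Hamiltonian

$$
H_I=\sum_j\varepsilon_j\nu_j+U_0
$$

on states with $k=0$, $\nu\le\kappa\Omega$ and any particle number. Let $E_I$ be its lowest eigenvalue, with an eigenvector $\Phi_I$ of definite particle number.

Equation (S10) gives $H_I\ge c\nu-C\Lambda$ and $|E_I|\le C\Lambda$. So $\Phi_I$ has $\langle\nu\rangle\le C\Lambda$, and its particle number differs from that of the closed shell by an even number of size $O(\Lambda)$. For small $\kappa$, a convex combination of $H_I\ge E_I$ and $H_I\ge c\nu-C\Lambda$ gives

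$$
H_I-C\theta(\nu+\Lambda)\ge E_I-C'\theta\Lambda .\tag{S15}
$$

### Energy at the critical coupling

The remaining part of $H_c$ is $H_P=\sum_j2\varepsilon_jk_j-\lambda_c\eta^+\eta^-/\Omega$. We compare it with the boson Hamiltonian

$$
H_B=\sum_j2\varepsilon_jb_j^\dagger b_j-\lambda_cz^\dagger z,\qquad z=\sum_jz_j,
$$

where $z_j=b_j$ for empty shells and $z_j=b_j^\dagger$ for filled shells.

By Eq. (2), the classical form $\sum2\varepsilon_j|z_j|^2-\lambda_c|z|^2$ is non-negative, and it vanishes only for $z_j\propto1/\varepsilon_j$. Set $Y=\sum\sigma_jz_j/(2\varepsilon_j)$ and $X=\sum z_j/(2\varepsilon_j)^2$. Using $[z_j,H_B]=\sigma_j(2\varepsilon_jz_j-\lambda_cz)$ and Eq. (2), we find

$$
[Y,H_B]=[Y,Y^\dagger]=0,\qquad[X,H_B]=Y,\qquad[X,Y^\dagger]=\sum_j(2\varepsilon_j)^{-3}.
$$

Adding a multiple of $Y$ to $X$ makes $[X,X^\dagger]=0$. After rescaling, $X$ and $Y$ are the complex position and momentum of a free particle in a plane. Thus

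$$
H_B=E_B+\tfrac12\mathbf p^2+H_{\rm osc},
$$

where $H_{\rm osc}\ge0$ describes $w-2$ oscillators of positive frequency. All coefficients are independent of $\Omega$. In the oscillator vacuum, the net number of added pairs is the planar angular momentum, up to a fixed integer. We put $E_c=E_B+E_I$.

*Lower bound.* For a state $\Psi=\sum|\mathbf k\rangle\otimes\Phi_{\mathbf k}$, define the boson state $\chi_{\mathbf k}=\|\Phi_{\mathbf k}\|$. The operator that adds a pair to shell $j$ has matrix element $\sqrt{(k_j+1)(\Omega_j-\nu_j-k_j)}$. For $j\ne j'$, this implies

$$
h_{jj'}\equiv\frac{\lambda_c}\Omega\operatorname{Re}\langle S_j^+S_{j'}^-\rangle\ \le\ \bar h_{jj'}\equiv\Big(1+\frac C\Omega\Big)\lambda_c\langle\chi|z_j^\dagger z_{j'}|\chi\rangle,\qquad\bar h_{jj'}\ge0 .
$$

The diagonal terms obey $S_j^+S_j^-\le(\Omega+C)z_j^\dagger z_j-k_j^2$. Hence, for every $\Psi$,

$$
\langle H_P\rangle\ge E_B+\tfrac12\langle\chi|\mathbf p^2|\chi\rangle+\sum_{j\ne j'}(\bar h_{jj'}-h_{jj'})+\frac{c\langle k^2\rangle-C}\Omega .\tag{S16}
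$$

Apply (S13), (S15) and (S16) to $f_<\Psi$, and use $C\theta\Lambda\le\frac c2k^2/\Omega+C'\omega_*$. Equations (S11) and (S12) control $f_>\Psi$. We obtain

$$
\langle H_c\rangle\ge E_c+\tfrac12\langle\chi|\mathbf p^2|\chi\rangle+c\langle k^2\rangle/\Omega-C\omega_*,\tag{S17}
$$

where $\chi$ now belongs to $f_<\Psi$. Using $H_I\ge c\nu-C\Lambda$ instead of (S15) gives

$$
\langle H_c\rangle\ge c\langle\nu\rangle-C\Lambda .\tag{S18}
$$

*Upper bound.* Let $k_*\le y\le c\,\Omega$. Take the oscillator vacuum times a planar wave function with radial profile $f(|\mathbf x|/\sqrt y)$. Here $f$ belongs to a fixed two-dimensional space of smooth functions supported in $[1,2]$.

Choose the planar angular momentum, which is $O(\Lambda)$, to compensate the particle number of $\Phi_I$. This boson state has $\langle H_B\rangle\le E_B+C\Lambda^2/y$, $\langle k\rangle\ge cy$ and $\langle k^2\rangle\le Cy^2$. A smooth cut-off at $k=\kappa\Omega$ changes only the constants, by the localisation formula for $H_B-E_B\ge0$.

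Now take the product with $\Phi_I$. The matrix elements of $H_P$ and $H_B$ differ by $O[(k+1)(k+\nu+1)/\Omega]$. Together with (S13), this gives

$$
\langle H_c\rangle-E_c\le C\Big(\frac{\Lambda^2}y+\frac{y^2}\Omega+\Lambda\sqrt{\frac y\Omega}\Big)\le\frac{C'y^2}\Omega,\qquad\langle K\rangle\ge cy .\tag{S19}
$$

These bounds hold on a two-dimensional space of monopole singlets with the correct particle number.

### Pair number, spectrum and response

We show in the last section that the ground state is a non-degenerate monopole singlet. Let $\mathcal E(t)$ be its energy with respect to $H_c-tK$.

*Proof of (i).* For $t<0$, the non-interacting state gives $\mathcal E(t)\le C\Lambda$. Equation (S18) then gives $|t|\langle K\rangle\le C\Lambda$.

For $t\ge t_1$, use (S19) with $y$ a small multiple of $t\Omega$, which is allowed when $A$ is large. This gives $\mathcal E(t)\le E_c-ct^2\Omega$. Since $H_c\ge E_c-C\omega_*$, we find for large $A$ that

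$$
\langle K\rangle\ge c\,t\,\Omega,\tag{S20}
$$

with $c$ independent of $A$. By (S18), $\langle\nu\rangle\le C(\Lambda+t\langle K\rangle)$. For small $t$, the bound (S20) therefore holds for $\langle k\rangle$ as well.

*Proof of (ii).* Let $0\le t\le t_1$. Equation (S19) with $y=k_*$ shows that at least two levels lie below $E_c+C\omega_*$.

For any state in that energy range, $\langle H_c\rangle\le E_c+C\omega_*+Ct\langle k+\nu\rangle$. Equation (S18) gives $\langle\nu\rangle\le C(\Lambda+t\langle k\rangle)$, and (S17) then gives $\langle k^2\rangle\le Ck_*^2$. It follows that

$$
\langle\nu\rangle\le C\Lambda,\qquad t\langle K\rangle\le C\omega_*,\qquad\langle\chi|\mathbf p^2|\chi\rangle\le C\omega_* .
$$

In particular, $\mathcal E(t)\ge E_c-C\omega_*$, so $\omega_1\le C\omega_*$. Finally, $\|\chi\|^2\ge1/2$ and $\mathbf x^2\le C(k+1)$. The uncertainty relation therefore gives $\langle k\rangle\ge c/\omega_*$. This proves Eq. (4).

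*Proof of (iii).* Since $\langle E|H|0\rangle=0$, we have $\Gamma^E=|\langle E|K|0\rangle|^2/g^2$. Up to factors bounded above and below, $M_{-1}$ is therefore $d\langle K\rangle/dt$, and $M_1$ is $\frac12\langle[K,[H_c,K]]\rangle$.

At $t=0$, we have $\langle K\rangle\le C_0k_*$ with $C_0$ independent of $A$. At $t=t_1$, Eq. (S20) gives $\langle K\rangle\ge2C_0k_*$ for large $A$, while (ii) gives $\langle K\rangle\le Ck_*$. By the mean value theorem, there is a $t_0\in(0,t_1)$ with $c\,\Omega\le M_{-1}\le C\Omega$.

It remains to estimate $M_1$ at $t_0$. The operator $e^{isK}$ is a quasi-spin rotation up to a phase. So $\langle e^{isK}Ue^{-isK}\rangle$ is a trigonometric polynomial in $s$ of bounded degree, and it is $O(\Lambda)$ by (S14). Its second derivative is then also $O(\Lambda)$, and

$$
\tfrac12\langle[K,[H_c,K]]\rangle=2\sum_{j\ne j'}(j-j')^2h_{jj'}+O(\Lambda).
$$

This is at most $Ck_*$.

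For the lower bound, (S14) also gives $\langle H_P\rangle\le C\Lambda$. Hence $\sum(\bar h_{jj'}-h_{jj'})\le C\Lambda$ by (S16). Since $\bar h_{jj'}\ge0$,

$$
\sum_{j\ne j'}(j-j')^2h_{jj'}\ \ge\ \sum_{j\ne j'}h_{jj'}-C\Lambda\ \ge\ \sum_j\big(2\varepsilon_j-\lambda_c-C/\Omega\big)\langle k_j\rangle-C'\Lambda .
$$

The last step uses the definition of $H_P$. Equation (2) implies $2\varepsilon_j>\lambda_c$, so $c/\omega_*\le M_1\le Ck_*$. Dividing by $M_{-1}$ proves Eq. (5).

### Weak and strong attraction

*Proof of (iv).* At $\lambda=0$, a monopole excitation carries an even number of quanta, so $\omega_1=2$.

For $\lambda>0$, we use Lieb's spin-reflection argument [17]. The wave function is viewed as a matrix whose rows and columns label the configurations of the two spins. The argument shows that the ground state is unique and positive definite, provided that no proper subspace is invariant under all one-spin densities $\psi^\dagger(\mathbf r)\psi(\mathbf r)$.

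This condition holds here. By analyticity, we can choose points whose vectors $(u_i(\mathbf r))_i$ form a basis and are pairwise non-orthogonal. Single and double commutators of the corresponding rank-one operators span, together with these operators, all one-body operators. The latter act irreducibly at fixed particle number.

The ground state overlaps with the identity matrix, which is a monopole singlet, so it is a monopole singlet itself. The same argument applies to the interaction alone. Hence $\omega_1>0$, and $\omega_1/\lambda$ has a positive limit as $\lambda\to\infty$.

*The untruncated gas.* Keep all filled shells, with any finite cut-off that includes shell $j_F+1$. Apply $S^+_{j_F+1}S^-_{j_F}$ to the non-interacting ground state. By the overlap formula in (S1), the first-order contributions to the excitation energy of this state are:

- $-\lambda\Omega$ from the Hartree energy of the two particles;
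- $\lambda(\Omega+1)$ from the Hartree energy of the two holes;
- $-2\lambda$ from the interaction within the two pairs;
- $2\lambda/(\Omega+1)$ from the interaction between particles and holes.

Their sum is $-\lambda(\Omega-1)/(\Omega+1)$. The lowest first-order level in the degenerate monopole space at energy 2 lies at or below this value, which proves the bound stated at the end of the main text.
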